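\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Zn}{\mathbb{Z}^{n}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\,\text{\rm\dj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Fk}{\mathsf{F}^{k}}
\newcommand{\mS}{m_{\mathrm S}}
\newcommand{\outline}{\noindent\textbf{Outline of the proof.} }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title[Phase-dependent regularity of oscillatory integrals]{Phase-dependent regularity of Schr\"odinger integral operators and general oscillatory integrals}
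\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the loss of derivatives of an oscillatory integral operator on Besov-Lipschitz and Triebel-Lizorkin spaces in terms of the volume over which its phase spreads wave packets. For a Schr\"odinger phase whose frequency Hessian has rank at most $r$, the known loss $2n|1/p-1/2|$ drops to $(n+r)|1/p-1/2|$, with no constant rank or factorisation hypothesis. For $0<p\le1$ and $p=\infty$ we give a necessary and sufficient condition for each individual phase. We also find the critical order of Schr\"odinger integral operators for all H\"ormander classes $S^m_{\rho,\delta}$ with $\delta<1$. It is strictly better than the known order whenever $\delta>\rho$ and $p\neq2$. Finally, we prove an endpoint estimate of weak type $(1,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the number of derivatives that are lost, in classical function spaces, by operators
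\begin{equation}\label{eq:T}
T_a^\varphi f(x):=\int_{\Rn}e^{i\varphi(x,\xi)}\,a(x,\xi)\,\widehat f(\xi)\ddd\xi
\end{equation}
whose phase is non-degenerate but need not be homogeneous. Propagators of dispersive equations are the model examples. We first recall the results that we shall improve. Throughout, $0\le\rho\le1$, $0\le\delta<1$, and
\[
\sigma_p:=\Big|\frac1p-\frac12\Big|,\qquad \lambda:=\max(0,\delta-\rho).
\]

The $L^2$-theory for amplitudes in $S^0_{0,0}$ is due to D.~Fujiwara \cite{Fu} and to K.~Asada and Fujiwara \cite{AF}. For the phase $x\cdot\xi+|\xi|^k$ with $k\ne1$, A.~Miyachi \cite{Mi} found that the critical order on $L^p$ is $-kn\sigma_p$. P.~D'Ancona and F.~Nicola \cite{DN} later proved Sobolev estimates with the loss $2n\sigma_p$ for variable-coefficient Schr\"odinger propagators.

A general theory was developed by A.~J.~Castro, A.~Israelsson, W.~Staubach and M.~Yerlanov \cite[Theorems 3.5 and 3.6]{CISY}. For amplitudes in $S^m_{0,0}$ they proved global Besov-Lipschitz and Triebel-Lizorkin estimates with $m=-2n\sigma_p$ for Schr\"odinger phases, and with $m=-kn\sigma_p$ for phases in a class $\Fk$, $k\ge1$. The strongest subsequent result that we know is due to Israelsson, T.~Mattsson and Staubach \cite{IMS}. They enlarged the range of Triebel-Lizorkin spaces, building on the work of M.~Pramanik, K.~Rogers and A.~Seeger \cite{PRS}, and they allowed amplitudes in $S^m_{\rho,\delta}$. For $k\ge1$ their order is
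\begin{equation}\label{eq:IMS}
m=-kn\sigma_p-n\lambda/2 .
\end{equation}

These orders depend only on the class to which the phase belongs. We replace both classes by one condition $\D(d)$. Roughly, it says that the wave packets of frequency about $2^j$ that leave, or reach, a unit cube occupy a volume $O(2^{jd})$. Under this condition we prove the endpoint estimates, for all $0<p\le\infty$, at the order
\begin{equation}\label{eq:md}
m(p,d):=-(n+d)\sigma_p-\frac{n\lambda}{\max(p,2)} .
\end{equation}
This theorem and its proof give the following improvements.

\begin{enumerate}
\item Phases in $\Fk$ satisfy $\D((k-1)n)$. Thus \eqref{eq:IMS} is improved whenever $p>2$ and $\delta>\rho$, and for $k>1$ the new order is sharp in this range.

\item For Schr\"odinger phases the critical order is exactly
\begin{equation}\label{eq:mS}
\mS(p):=-2n\sigma_p-n\lambda\max\big(0,\tfrac12-\sigma_p\big),
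\end{equation}
for all $p$, $\rho$ and $\delta$. If $\delta>\rho$, this is better than \eqref{eq:IMS} with $k=2$ for every $p\ne2$.

\item A Schr\"odinger phase with $\rank\nabla_\xi^2\varphi\le r$ satisfies $\D(r)$. The order $-2n\sigma_p$ of \cite{CISY} therefore improves to $-(n+r)\sigma_p$, which is sharp for $S^m_{0,0}$ and every $r$.

\item For $0<p\le1$ and $p=\infty$, and for each single phase in any of these classes, we characterise the orders $m$ for which all amplitudes in $S^m_{0,0}$ give bounded operators. For Schr\"odinger phases the criterion is a count of lattice points.

\item If $d>0$, operators of order $m(1,d)$ are of weak type $(1,1)$. This fails for $d=0$.
\end{enumerate}

Some of these statements have antecedents for other operators. For pseudodifferential operators the term $n\lambda/\max(p,2)$ appears in the work of G.~Wang \cite{Wa}. For Fourier integral operators, Seeger, C.~Sogge and E.~Stein \cite{SSS} improved the order under a rank condition together with a smooth factorisation condition; see also M.~Ruzhansky \cite{Ru}. We need no factorisation, but our result concerns a different class of operators and does not remove that hypothesis from \cite{SSS}. Weak-type estimates were proved by S.~Chanillo, D.~Kurtz and G.~Sampson \cite{CKS} for oscillating convolution kernels, and by P.~Chen, X.~T.~Duong, J.~Li, L.~Song and L.~Yan \cite{CDLSY} for $(1+L)^{-n/2}e^{itL}$ when $L$ has Gaussian heat kernel bounds.

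Our method is to dominate all amplitudes by one square function, which depends only on the phase, and to estimate it on amalgam spaces. Such spaces were used for Schr\"odinger groups in \cite{JN,DN}, and losses of unimodular multipliers on them were computed in \cite{KT,GZ}. Frequency decompositions at unit scale were applied to \eqref{eq:T} in \cite{CNR,CISY}. The rank theorem rests on the classical fact that level sets of a degenerate gradient map are affine \cite{CL,HN}. Other borrowed arguments are credited where they occur. We do not improve the results of \cite{CISY,IMS} for $0<k<1$, and we give no criterion for individual phases when $1<p<\infty$.

Section \ref{sec:def} contains the definitions and Section \ref{sec:main} the results. We verify the condition $\D(d)$ in Section \ref{sec:phase}, and estimate single Littlewood-Paley pieces in Sections \ref{sec:L2} and \ref{sec:pieces}. The pieces are summed in Sections \ref{sec:BF} and \ref{sec:weak}. Section \ref{sec:iff} proves the criterion and Section \ref{sec:sharp} treats sharpness.

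\section{Definitions and preliminaries}\label{sec:def}

\subsection{Notations}
We write $\ddd\xi=(2\pi)^{-n}\dd\xi$, $\jap\xi=(1+|\xi|^2)^{1/2}$, $\tau_lf=f(\cdot+l)$, and $\|\cdot\|_p$ for the quasi-norm of $L^p(\Rn)$. Implicit constants never depend on $f$, on dyadic scales, or on lattice points. The exponent $N$ may be taken arbitrarily large. With $Q_\nu=\nu+[0,1)^n$, the amalgam quasi-norms are
\[
\|f\|_{\ell^pL^t}:=\big\|\big(\|f\|_{L^t(Q_\nu)}\big)_{\nu\in\Zn}\big\|_{\ell^p}.
\]
They increase with $t$ and equal $\|f\|_p$ when $t=p$.

Fix $0\le\chi\in C_c^\infty((-1,1)^n)$ whose translates $\chi_\omega=\chi(\cdot-\omega)$, $\omega\in\Zn$, sum to $1$. Fix also $\tilde\chi\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$, and let $\kappa$ be its inverse Fourier transform. Put
\[
f^\omega(y):=\tilde\chi_\omega(D)f(y)=\int\kappa(y-v)e^{i\omega\cdot(y-v)}f(v)\dd v,\qquad Gf:=\Big(\sum_\omega|f^\omega|^2\Big)^{1/2}.
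\]
Splitting the integral into unit cubes, and using Bessel's inequality on each for the first estimate, we get
\begin{equation}\label{eq:G}
Gf(y)\lesssim\sum_\nu\frac{\|f\|_{L^2(Q_\nu)}}{\jap{y-\nu}^{N}},\qquad
\sup_\omega|f^\omega(y)|\lesssim\sum_\nu\frac{\|f\|_{L^1(Q_\nu)}}{\jap{y-\nu}^{N}} .
\end{equation}

\subsection{Function spaces}
Take $\psi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$. Set $\Psi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$, with $\psi_{-1}=0$, and
\[
A_j:=\{\omega\in\Zn:\ \supp\chi_\omega\cap\supp\Psi_j\ne\emptyset\}.
\]
Then $\jap\omega\sim2^j$ on $A_j$ and $\#A_j\lesssim2^{jn}$. Writing $f_j=\psi_j(D)f$, the Besov-Lipschitz and Triebel-Lizorkin quasi-norms are
\[
\|f\|_{B^s_{p,q}}=\big\|(2^{js}\|f_j\|_p)_j\big\|_{\ell^q},\qquad
\|f\|_{F^s_{p,q}}=\big\|\,\|(2^{js}f_j)_j\|_{\ell^q}\big\|_p\quad(p<\infty),
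\]
\[
\|f\|_{F^s_{\infty,q}}=\sup_P\Big(\frac1{|P|}\int_P\sum_{2^j\ell(P)\ge1}|2^{js}f_j|^q\Big)^{1/q},
\]
where $P$ runs over dyadic cubes of side $\ell(P)\le1$. We have $F^s_{p,p}=B^s_{p,p}$ and $F^s_{p,q}\subset B^s_{p,\infty}$. The space $F^0_{p,2}$ is $h^p$, $L^p$ or $\mathrm{bmo}$ according as $p\le1$, $1<p<\infty$ or $p=\infty$. See \cite{Tr,FJ}.

For $1\le t\le\infty$, Young's inequality gives $\|f_j\|_{L^t(Q_\mu)}\lesssim\sum_\nu\jap{\mu-\nu}^{-N}\|f\|_{L^t(Q_\nu)}$. Hence
\begin{equation}\label{eq:conv}
\|\psi_j(D)f\|_{\ell^pL^t}\lesssim\|f\|_{\ell^pL^t},\qquad 0<p\le\infty,\quad 1\le t\le\infty .
\end{equation}

The next lemma is a localised form of Jawerth's embedding. We prove it by J.~Vyb\'iral's rearrangement argument \cite{Vy}.

\begin{Lem}\label{lem:jaw}
Let $0<p<u<\infty$, and let $g_j\in L^p$ have spectrum in $\{|\xi|\le2^{j+1}\}$, $j\ge0$. Then
\[
\sum_j\big(2^{-jn(1/p-1/u)}\|g_j\|_{\ell^pL^u}\big)^p\lesssim\big\|\sup_j|g_j|\big\|_p^p .
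\]
In particular $\|g_j\|_{\ell^pL^u}\lesssim2^{jn(1/p-1/u)}\|g_j\|_p$.
\end{Lem}

\begin{proof}
Let $V=(\mathcal M(\sup_j|g_j|^{p/2}))^{2/p}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator, so that $\|V\|_p\lesssim\|\sup_j|g_j|\|_p$. Peetre's inequality \cite[Section 1.3.1]{Tr} gives $\sup_I|g_j|\lesssim\inf_IV$ for dyadic cubes $I$ of side $2^{-j}$. Fix $Q=Q_\nu$, and let $V^*$ be the left-continuous decreasing rearrangement of $V|_Q$. The $l$-th largest of the numbers $\sup_I|g_j|$, $I\subset Q$, is $O(V^*(l2^{-jn}))$. Grouping the values of $l$ dyadically gives
\[
\|g_j\|_{L^u(Q)}^u\lesssim\sum_{j'=0}^j2^{-j'n}V^*(2^{-j'n})^u .
\]
Raise this to the power $p/u<1$, multiply by $2^{-jn(1-p/u)}$ and sum in $j$. The result is at most $C\sum_{j'}2^{-j'n}V^*(2^{-j'n})^p\lesssim\int_QV^p$. Now sum over $Q$.
\end{proof}

We also need a known summation principle; compare \cite[Section 2]{HNS}.

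\begin{Lem}\label{lem:sum}
Let $2<p<\infty$, $0<q\le1$ and $\gamma>0$. If $\|v_j\|_{L^t(Q_\nu)}\le c_j2^{j\gamma(1/p-1/t)}$ for $t=2$ and $t=\infty$, then $\|(\sum_j|v_j|^q)^{1/q}\|_{L^p(Q_\nu)}\lesssim\|(c_j)\|_{\ell^p}$.
\end{Lem}

\begin{proof}
We may assume $c_j>0$. The linear map $(z_j)\mapsto\sum_jz_j|v_j/c_j|^q$ is bounded from $\ell^1$ with weight $2^{j\gamma q(1/p-1/2)}$ to $L^{2/q}(Q_\nu)$, and from $\ell^1$ with weight $2^{j\gamma q/p}$ to $L^\infty(Q_\nu)$. By real interpolation with parameters $(1-2/p,\,p/q)$, it is bounded from unweighted $\ell^{p/q}$ to $L^{p/q}(Q_\nu)$; see \cite[Theorems 5.2.1 and 5.6.1]{BL}. Take $z_j=c_j^q$.
\end{proof}

\subsection{Oscillatory integral operators}
As usual, $a\in S^m_{\rho,\delta}$ means that $|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha,\beta}\jap\xi^{m-\rho|\alpha|+\delta|\beta|}$ for all $\alpha$ and $\beta$.

\begin{Def}
A real phase $\varphi\in C^\infty(\Rn\times\Rn)$ is \emph{admissible} if
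\begin{gather}
|\det\partial_x\partial_\xi\varphi|\ge c>0,\qquad
|\partial_\xi^\alpha\partial_x^\beta\varphi|\le c_{\alpha,\beta}\quad(|\alpha|,|\beta|\ge1),\label{eq:adm1}\\
|\partial_x^\beta\varphi(x,0)|\le c_\beta\quad(|\beta|\ge1).\label{eq:adm2}
\end{gather}
It belongs to $\Fk$, $k\ge1$, if $|\partial_\xi^\alpha(\varphi-x\cdot\xi)|\le c_\alpha\jap\xi^{k-1}$ for all $x$, $\xi$ and $|\alpha|\ge1$.
\end{Def}

The two parts of \eqref{eq:adm1} are the strong non-degeneracy (SND) condition and the $L^2$-condition of \cite{CISY}. By Hadamard's global inverse function theorem, they imply that $x\mapsto\nabla_\xi\varphi(x,\xi)$ and $\xi\mapsto\nabla_x\varphi(x,\xi)$ are uniformly bi-Lipschitz diffeomorphisms of $\Rn$. With \eqref{eq:adm2} we obtain
\begin{equation}\label{eq:grad}
\jap{\nabla_x\varphi(x,\xi)}\sim\jap\xi,\qquad|\partial_x^\beta\varphi(x,\xi)|\lesssim\jap\xi\quad(|\beta|\ge1).
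\end{equation}
We abbreviate $T_a=T_a^\varphi$, and we use the following theorem.

\begin{Th}[\cite{Fu,AF}]\label{th:AF}
If \eqref{eq:adm1} holds, then $T_b$ is bounded on $L^2$, uniformly for $b$ in bounded subsets of $S^0_{0,0}$.
\end{Th}

Define the wave packet kernels
\[
K^a_\omega(x,y):=\int e^{i\varphi(x,\xi)-iy\cdot\xi}a(x,\xi)\chi_\omega(\xi)\ddd\xi,\qquad K_\omega:=K^1_\omega .
\]
For $f\in\ell^\infty L^1$ we have
\begin{equation}\label{eq:poisson}
T_{a\chi_\omega}f(x)=\int K^a_\omega(x,y)f^\omega(y)\dd y=\sum_{y\in\Zn}K^a_\omega(x,y)f^\omega(y).
\end{equation}
The second equality is Poisson's formula, since the integrand is a Schwartz function of $y$ with spectrum in $(-3,3)^n$.

\begin{Def}
Let $d\ge0$. An admissible phase satisfies the \emph{dispersion condition} $\D(d)$ if there are measurable weights $w_j(x,y)\ge1$, $j\ge0$, and a number $N_0>0$ such that
\begin{gather}
\sup_y\int w_j^{-N_0}\dd x+\sup_x\int w_j^{-N_0}\dd y\le C2^{jd},\label{eq:D1}\\
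\sup_y\int w_j^N|K_\omega|^2\dd x+\sup_x\int w_j^N|K_\omega|^2\dd y\le C_N\quad\text{for all $N$ and all $\omega\in A_j$.}\label{eq:D2}
\end{gather}
\end{Def}

Given $a\in S^m_{\rho,\delta}$ we put $T_j:=T_{a\Psi_j}$. For $f\in B^s_{p,\infty}$ we define $T_af:=\sum_jT_jf_j$. This agrees with \eqref{eq:T} on Schwartz functions. The convergence of the series is part of the proof of Proposition \ref{prop:transfer}.

\subsection{Schr\"odinger integral operators}
A \emph{Schr\"odinger phase} is a real SND phase such that $|\partial_\xi^\alpha\partial_x^\beta\varphi|\le c_{\alpha,\beta}$ for $|\alpha+\beta|\ge2$. Following \cite{CISY}, we then call $T_a$ a Schr\"odinger integral operator. Such a phase is admissible exactly when $\nabla_x\varphi(x,0)$ is bounded, which is the hypothesis of \cite[Theorem 3.6]{CISY}.

\section{Main regularity results and applications}\label{sec:main}

\subsection{Global regularity results}
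Recall the orders \eqref{eq:md} and \eqref{eq:mS}.

\begin{Th}\label{th:main}
Let $\varphi$ be admissible and satisfy $\D(d)$. Let $0<p\le\infty$ and $a\in S^{m(p,d)}_{\rho,\delta}$. Then the following maps are bounded for all $s\in\Rl$ and $0<q\le\infty$:
\begin{enumerate}
\item[$i)$] $T_a:B^s_{p,q}\to B^s_{p,q}$;
\item[$ii)$] $T_a:F^s_{p,\infty}\to F^s_{p,p}$, if $0<p<2$;
\item[$iii)$] $T_a:F^s_{p,p}\to F^s_{p,q}$, if $2<p\le\infty$.
\end{enumerate}
\end{Th}

\outline The pieces $T_j$ are estimated in Section \ref{sec:pieces} and summed in Section \ref{sec:BF}.\qed

\medskip
In particular $T_a$ is bounded on $F^s_{p,q}$ if $p<2$ and $q\ge p$, if $p>2$ and $q\le p$, or if $p=q=2$. This includes $h^p$, $L^p$ and $\mathrm{bmo}$. Amplitudes of other orders are handled by composing on the right with a Bessel potential.

\begin{Cor}\label{cor:Fk}
Let $\varphi$ be admissible, let $k_1,\dots,k_n\ge1$, and suppose that
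\begin{equation}\label{eq:aniso}
|\partial_\xi^\alpha\partial_{\xi_l}(\varphi-x\cdot\xi)|\le c_\alpha\jap\xi^{k_l-1},\qquad |\alpha|\ge0,\quad 1\le l\le n.
\end{equation}
Then $i)$--$iii)$ hold for $a\in S^m_{\rho,\delta}$ with $m=-(k_1+\dots+k_n)\sigma_p-n\lambda/\max(p,2)$. For $\varphi\in\Fk$ this is the order $-kn\sigma_p-n\lambda/\max(p,2)$.
\end{Cor}

\outline Combine Theorem \ref{th:main} with Lemma \ref{lem:Fk}.\qed

\begin{Th}\label{th:sch}
Let $\varphi$ be an admissible Schr\"odinger phase, $0<p\le\infty$ and $a\in S^m_{\rho,\delta}$. Then $i)$--$iii)$ of Theorem \ref{th:main} hold in each of the following cases:
\begin{enumerate}
\item[$a)$] $m\le\mS(p)$;
\item[$b)$] $\rank\nabla^2_\xi\varphi\le r$ everywhere, for an integer $0\le r\le n$, and $m\le m(p,r)$.
\end{enumerate}
The order in $a)$ is sharp for all $p$, $\rho$ and $\delta$. The order in $b)$ is sharp for every $r$ when $\rho=0$ and either $\delta=0$ or $p\ge2$.
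\end{Th}

\outline Part $b)$ is Theorem \ref{th:main} combined with Proposition \ref{prop:rank}. Part $a)$ is proved in Section \ref{sec:BF}, and the sharpness in Section \ref{sec:sharp}.\qed

\subsection{A criterion for individual phases}
Put
\[
W_j(x,y):=\Big(\sum_{\omega\in A_j}|K_\omega(x,y)|^2\Big)^{1/2},\quad
\mathcal N_j(x,y):=\#\{\omega\in A_j:\nabla_\xi\varphi(x,\omega)\in y+Q_0\}.
\]

\begin{Th}\label{th:iff}
Let $\varphi$ be admissible and satisfy $\D(d)$ for some $d$, however large. Fix $m,s\in\Rl$ and $0<q\le\infty$.
\begin{enumerate}
\item[$i)$] Let $0<p\le1$. Then $T_a$ is bounded on $B^s_{p,q}$ for every $a\in S^m_{0,0}$ if and only if
\begin{equation}\label{eq:crit1}
\sup_{j,y}\,2^{j(m+n/p-n)}\|W_j(\cdot,y)\|_p<\infty .
\end{equation}
If $p<1$ and $q\ge p$, the same is true for $F^s_{p,q}$, and in particular for $h^p$.
\item[$ii)$] $T_a$ is bounded on $B^s_{\infty,q}$ for every $a\in S^m_{0,0}$ if and only if
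\begin{equation}\label{eq:crit2}
\sup_{j,x}\,2^{jm}\|W_j(x,\cdot)\|_1<\infty .
\end{equation}
\end{enumerate}
For Schr\"odinger phases, $W_j$ may be replaced by $\mathcal N_j^{1/2}$ in both conditions.
\end{Th}

\outline See Section \ref{sec:iff}.\qed

\subsection{A weak-type estimate}

\begin{Th}\label{th:weak}
Let $\varphi$ be admissible and satisfy $\D(d)$ with $d>0$, and let $a\in S^{m(1,d)}_{\rho,\delta}$. Then $T_a$ extends to a bounded operator from $L^1$ to $L^{1,\infty}$. The statement is false for $d=0$.
\end{Th}

\outline See Section \ref{sec:weak}, and Section \ref{sec:sharp} for $d=0$.\qed

\begin{Rem}\label{rem:zero}
Condition \eqref{eq:adm2} is not needed for estimates into $L^p$ or $L^{1,\infty}$. As in \cite{CISY}, one replaces $\varphi$ by $\varphi(x,\xi)-\varphi(x,0)$, which changes neither $|T_af|$ nor $|K_\omega|$.
\end{Rem}

\begin{Rem}
Suppose that $\varphi$ is singular at $\xi=0$ and satisfies the hypotheses of \cite[Theorem 3.5]{CISY}, with $k\ge1$ and low frequency exponent $\mu$. By \cite[Lemmas 6.3 and 7.1]{CISY}, the part of $T_a$ with bounded frequencies maps $B^{s_1}_{p,q_1}$ to $B^{s_2}_{p,q_2}$ and $F^{s_1}_{p,q_1}$ to $F^{s_2}_{p,q_2}$ whenever $p>n/(n+\mu)$. For these $p$, Corollary \ref{cor:Fk} therefore extends to $\varphi$, provided that $\varphi$ agrees for large $|\xi|$ with an admissible phase satisfying \eqref{eq:aniso}. This is the case for $x\cdot\xi+|\xi|^k$.
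\end{Rem}

\subsection{Applications to harmonic analysis and PDEs}
In these examples $\rho=\delta=0$, as in \cite{CISY}.

In $\Rl^2$, take $\varphi=x\cdot\xi+\xi_1^3+\xi_2^2+b(x,\xi)$, where $b\in S^0_{0,0}$ is real and has a small mixed Hessian. Corollary \ref{cor:Fk} gives the loss $5\sigma_p$, whereas \cite{CISY,IMS} give $6\sigma_p$.

In $\Rl^3$, take $\varphi=x\cdot\xi+F(\xi_1,\xi_3)+F(\xi_2,-\xi_3)$. Here $F(u,t)$ is real and smooth, vanishes for $t\le0$, and has bounded derivatives of order at least two. The frequency Hessian has rank at most $2$, but its null direction may jump across $\xi_3=0$, so that no smooth factorisation need exist. Theorem \ref{th:sch} again gives $5\sigma_p$ in place of $6\sigma_p$.

Finally, by Theorem \ref{th:weak}, Proposition \ref{prop:rank} and Remark \ref{rem:zero}, every Schr\"odinger integral operator with amplitude in $S^{-n}_{0,0}$ is of weak type $(1,1)$. By Mehler's formula this applies, for small $t$, to $e^{it(-\Delta+|x|^2)}(1-\Delta)^{-n/2}$.

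\section{Estimates for phases and kernels}\label{sec:phase}

From now on all phases are admissible. The first lemma adapts the integration by parts in \cite[Proposition 9.1]{CISY}.

\begin{Lem}\label{lem:Fk}
Condition \eqref{eq:aniso} implies $\D(d)$ with $d=\sum_l(k_l-1)$.
\end{Lem}

\begin{proof}
Take $w_j=1+\sum_l2^{-j(k_l-1)}|x_l-y_l|$, so that \eqref{eq:D1} holds with $N_0=n+1$. Let $\Phi=\varphi-x\cdot\xi$ and $\omega\in A_j$. For integers $N\ge0$,
\[
\big(2^{-j(k_l-1)}(x_l-y_l)\big)^NK_\omega(x,y)=\int e^{i\varphi(x,\xi)-iy\cdot\xi}\,b(x,\xi)\ddd\xi,
\]
where $b=2^{-jN(k_l-1)}e^{-i\Phi}(i\partial_{\xi_l})^N(e^{i\Phi}\chi_\omega)$. By \eqref{eq:aniso} and \eqref{eq:adm1}, $b$ is bounded in $S^0_{0,0}$ uniformly in $j$ and $\omega$. The integral is bounded in $L^2_y$ by Plancherel's theorem. It is bounded in $L^2_x$ by Theorem \ref{th:AF}, applied with $\widehat f=e^{-iy\cdot\xi}\tilde\chi_\omega$. This proves \eqref{eq:D2}.
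\end{proof}

The next lemma is the geometric reason for the gain under a rank condition. Steps 1 and 2 of its proof are classical \cite{CL,HN}. Step 3 deals with the points where the rank changes.

\begin{Lem}\label{lem:disc}
Let $\phi\in C^\infty(\Rn)$ be real, with $\rank\nabla^2\phi\le r$ everywhere. For all $\xi_0\in\Rn$ and $R>0$ there is a flat $(n-r)$-dimensional disc of radius $R$, centred within distance $rR$ of $\xi_0$, on which $\nabla\phi=\nabla\phi(\xi_0)$.
\end{Lem}

\begin{proof}
Let $H=\nabla^2\phi$, let $\Omega_k$ be the interior of $\{\rank H\le k\}$, and let $U_k=\{\xi\in\Omega_k:\rank H(\xi)=k\}$. The sets $U_k$ are open, the sets $\Omega_k$ increase with $k$, and $\Omega_r=\Rn$.

\medskip\noindent\textbf{Step 1 -- Constant rank.}
Let $\eta\in U_k$ and $v\in\ker H(\eta)$. For $\xi\in U_k$ let $X(\xi)$ be the orthogonal projection of $v$ onto $\ker H(\xi)$. This is a smooth vector field. Differentiating $HX=0$ and using the symmetry of the third derivatives gives
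\[
(X\cdot\nabla)H=-H\,DX=-(DX)^TH .
\]
Thus, for any fixed vector $u$, the vector $Hu$ solves a linear homogeneous differential equation along the integral curves of $X$. Hence $\ker H$, and therefore $X$, is constant along them. The integral curves are consequently the lines $\xi+tX(\xi)$, for as long as these stay in $U_k$, and $\nabla\phi$ is constant on them.

If $[\eta,\eta+tv]\subset U_k$, it follows that $\nabla\phi(\xi+tX(\xi))=\nabla\phi(\xi)$ for all $\xi$ near $\eta$. Differentiating at $\xi=\eta$, we get
\begin{equation}\label{eq:H}
H(\eta+tv)\,(I+tDX(\eta))=H(\eta).
\end{equation}

\medskip\noindent\textbf{Step 2 -- The rank cannot drop.}
Suppose only that $[\eta,\eta+v]\subset\Omega_k$. If this segment had a first point outside $U_k$, then \eqref{eq:H} would hold there by continuity. The rank at that point would be at least $k$, a contradiction. So the segment lies in $U_k$, and $\nabla\phi(\eta+v)=\nabla\phi(\eta)$.

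\medskip\noindent\textbf{Step 3 -- Arbitrary points.}
Let $k\le r$ be the least index with $\xi_0\in\Omega_k$. There are points $\eta_l\in U_k$ tending to $\xi_0$, and we may assume that $\ker H(\eta_l)$ converges to a subspace $V$ of dimension $n-k$. Let $t\in(0,\infty]$ be the distance from $\xi_0$ to $(\xi_0+V)\setminus\Omega_k$.

If $v\in V$ and $|v|<t$, choose $v_l\in\ker H(\eta_l)$ tending to $v$. For large $l$ the segment $[\eta_l,\eta_l+v_l]$ lies in $\Omega_k$. Step 2 gives in the limit $\nabla\phi(\xi_0+v)=\nabla\phi(\xi_0)$.

If $t\ge R$ we are done, since $n-k\ge n-r$. Otherwise there is a point $\xi_1\in(\xi_0+V)\setminus\Omega_k$ with $|\xi_1-\xi_0|=t<R$, and $\nabla\phi(\xi_1)=\nabla\phi(\xi_0)$ by continuity. We start again from $\xi_1$, whose index is larger than $k$. Since $\Omega_r=\Rn$, this can happen at most $r$ times.
\end{proof}

Let $\varphi$ be a Schr\"odinger phase. On $\supp\chi_\omega$, all $\xi$-derivatives of positive order of $\varphi(x,\xi)-\xi\cdot\nabla_\xi\varphi(x,\omega)$ are bounded. Integration by parts therefore gives, as in \cite[Section 10]{CISY},
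\begin{equation}\label{eq:K}
|K_\omega^a(x,y)|\lesssim\jap\omega^m\jap{\nabla_\xi\varphi(x,\omega)-y}^{-N},\qquad a\in S^m_{\rho,\delta}.
\end{equation}

\begin{Prop}\label{prop:rank}
A Schr\"odinger phase with $\rank\nabla_\xi^2\varphi\le r$ satisfies $\D(r)$. In particular, every Schr\"odinger phase satisfies $\D(n)$.
\end{Prop}

\begin{proof}
Take $w_j(x,y)=\min_{\omega\in A_j}\jap{\nabla_\xi\varphi(x,\omega)-y}$. Since $x\mapsto\nabla_\xi\varphi(x,\omega)$ is bi-Lipschitz, \eqref{eq:K} implies \eqref{eq:D2}.

Choose $R\sim2^j$, $R\ge1$, with $A_j\subset B(0,R)$. Given $(x,y)$, apply Lemma \ref{lem:disc} to $\varphi(x,\cdot)$ at a minimising $\omega$. The unit neighbourhood of the resulting disc lies in $B(0,(r+3)R)$ and has volume at least $cR^{n-r}$. On it $\jap{\nabla_\xi\varphi(x,\xi)-y}\lesssim w_j(x,y)$, because $\nabla_\xi^2\varphi$ is bounded. Hence
\[
R^{n-r}\,w_j(x,y)^{-n-1}\lesssim\int_{|\xi|\le(r+3)R}\jap{\nabla_\xi\varphi(x,\xi)-y}^{-n-1}\dd\xi .
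\]
The integral of the right-hand side, in either $x$ or $y$, is $O(R^n)$. This proves \eqref{eq:D1} with $d=r$.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-boundedness}\label{sec:L2}

We call an amplitude $a$ \emph{$j$-normalised} if it vanishes for $\xi\notin\supp\Psi_j$ and
\[
|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha,\beta}\,2^{j(\delta|\beta|-\rho|\alpha|)} .
\]
For example, $2^{-jm}a\Psi_j$ is $j$-normalised when $a\in S^m_{\rho,\delta}$. Derivatives of the phase will produce additional factors that lie only in $S^0_{0,0}$, so we allow such a factor here.

\begin{Lem}\label{lem:L2}
Let $a$ be $j$-normalised and let $b$ lie in a bounded subset of $S^0_{0,0}$. Then
\[
\|T_{ab}f\|_2\lesssim2^{jn\lambda/2}\|f\|_2,\qquad\|T_{ab}f\|_{L^2(I)}\lesssim\|f\|_2
\]
for every cube $I$ of side $2^{-j\delta}$.
\end{Lem}

\begin{proof}
Decreasing $\rho$ if necessary, assume $\rho\le\delta$, and put $L=2^{j\rho}$. A Fourier series in $\xi$ gives, for $\nu\in\Zn$,
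\[
a(x,\xi)\chi_\nu(\xi/L)=\sum_{l\in\Zn}\jap l^{-n-1}c_{l,\nu}(x)\,e^{il\cdot\xi/L}\,\tilde\chi_\nu(\xi/L),\qquad|\partial^\beta c_{l,\nu}|\lesssim2^{j\delta|\beta|}.
\]
The exponential only translates $f$. So it suffices to estimate $\sum_\nu c_{l,\nu}T_bh_\nu$ for fixed $l$, where $h_\nu=\tilde\chi_\nu(D/L)f$.

Put $u_\nu=e^{-i\varphi(\cdot,L\nu)}c_{l,\nu}T_bh_\nu$. For $|\beta|\ge1$, the function $L^{-1}\partial_x^\beta(\varphi(x,\xi)-\varphi(x,L\nu))$ is bounded with all its derivatives where $|\xi-L\nu|\lesssim L$. Differentiating under the integral and applying Theorem \ref{th:AF}, we therefore get $\|\partial^\beta u_\nu\|_2\lesssim2^{j\delta|\beta|}\|h_\nu\|_2$.

For $\nu\ne\nu'$, the function $\Phi=\varphi(\cdot,L\nu)-\varphi(\cdot,L\nu')$ satisfies $|\nabla\Phi|\gtrsim L|\nu-\nu'|$ and $|\partial^\beta\Phi|\lesssim L|\nu-\nu'|$ for $|\beta|\ge1$. Integrating by parts $n+1$ times when $L|\nu-\nu'|\ge2^{j\delta}$, we obtain
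\[
\Big|\int e^{i\Phi}u_\nu\overline{u_{\nu'}}\dd x\Big|\lesssim\big(1+2^{-j\lambda}|\nu-\nu'|\big)^{-n-1}\|h_\nu\|_2\|h_{\nu'}\|_2 .
\]
By Schur's test the sum over $\nu$ and $\nu'$ is $O(2^{jn\lambda}\|f\|_2^2)$. This proves the first estimate.

For the second, multiply $a$ by a cut-off adapted to $I$ and expand in a Fourier series in $x$. For $x\in I$ this gives $a(x,\xi)=\sum_le^{i2^{j\delta}l\cdot x}\vartheta_l(\xi)$ with $|\vartheta_l|\lesssim\jap l^{-n-1}$. Now apply Theorem \ref{th:AF} to each $T_b\,\vartheta_l(D)f$.
\end{proof}

\section{Boundedness of the Littlewood-Paley pieces}\label{sec:pieces}

The square function
\[
S_jf:=\Big(\sum_{\omega\in A_j}|T_{\chi_\omega}f|^2\Big)^{1/2}
\]
depends only on the phase. We first show that it controls every amplitude.

\begin{Lem}\label{lem:dom}
Let $0<p\le\infty$, $f\in\ell^\infty L^1$ and $\Sigma:=\sup_{l\in\Zn}\|S_j(\tau_lf)\|_p$. If $a$ is $j$-normalised and $I$ is a cube of side $2^{-j\delta}$, then
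\[
\|T_af\|_{\ell^pL^2}\lesssim2^{jn\lambda/2}\Sigma,\qquad
\|T_af\|_{L^2(I)}\lesssim\Sigma,\qquad
\|T_af\|_{\ell^pL^\infty}\lesssim2^{jn/2}\Sigma .
\]
The last estimate needs only the support condition and the bounds $|\partial_\xi^\alpha a|\le C_\alpha$.
\end{Lem}

\begin{proof}
Fix a cube $Q=Q_\nu$, a point $z\in Q$, and an integer $M$ with $2M\min(1,p)>n$. We freeze the phase at $z$ by setting
\[
g_\omega=e^{i\varphi(z,D)}\chi_\omega(D)f,\qquad g=\sum_{\omega\in A_j}g_\omega,\qquad h(y)=\jap y^{-2M}g(y).
\]
Then $g_\omega(l)=T_{\chi_\omega}(\tau_lf)(z)$. Since $g_\omega=\tilde\chi_\omega(D)g_\omega$, Poisson's formula gives
\[
g_\omega(y)=\sum_{l\in\Zn}\kappa(y-l)\,e^{i\omega\cdot(y-l)}g_\omega(l).
\]
We sum in $\omega$ and use the orthogonality of the exponentials. This yields $\|g\|_{L^2(Q_\mu)}\lesssim\sum_l\jap{\mu-l}^{-N}S_j(\tau_lf)(z)$, and so
\begin{equation}\label{eq:h}
\|h\|_2\lesssim Z(z):=\sum_{l\in\Zn}\jap l^{-2M}S_j(\tau_lf)(z).
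\end{equation}

Let $\theta(x,\xi)=\varphi(x,\xi)-\varphi(z,\xi)$. As $\widehat g=(1-\Delta)^M\widehat h$, we have for $x\in Q$
\[
T_af(x)=\int(1-\Delta_\xi)^M\big(e^{i\theta}a\big)\,\widehat h\ddd\xi
=\sum_{|\alpha|\le2M}T_{b_\alpha\partial_\xi^\alpha a}\big(e^{-i\varphi(z,D)}h\big)(x).
\]
Here $b_\alpha$ is a polynomial in the $\xi$-derivatives of $\theta$ of positive order, multiplied by a cut-off in $x$ adapted to $Q$. By \eqref{eq:adm1}, $b_\alpha$ is bounded in $S^0_{0,0}$ uniformly in $Q$ and $z$. Each $\partial_\xi^\alpha a$ is $j$-normalised. Lemma \ref{lem:L2} and \eqref{eq:h} therefore give
\[
\|T_af\|_{L^2(Q)}\lesssim2^{jn\lambda/2}Z(z),\qquad\|T_af\|_{L^2(I\cap Q)}\lesssim Z(z).
\]
The Cauchy-Schwarz inequality in $\xi$ gives $\|T_af\|_{L^\infty(Q)}\lesssim2^{jn/2}Z(z)$, and this uses no $x$-derivatives of $a$.

The point $z\in Q$ was arbitrary, and $\|(\inf_{Q_\nu}Z)_\nu\|_{\ell^p}\le\|Z\|_p\lesssim\Sigma$. Since $I$ meets boundedly many unit cubes, all three estimates follow.
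\end{proof}

\begin{Prop}\label{prop:S}
If $\D(d)$ holds, then $\|S_jf\|_p\lesssim2^{jd\sigma_p}\|f\|_{\ell^pL^2}$ for $0<p\le\infty$.
\end{Prop}

\begin{proof}
For $p=2$, apply Theorem \ref{th:AF} to $T_{\chi_\omega}f=T_1^\varphi\chi_\omega(D)f$ and sum the squares.

For $p=\infty$, the integral in \eqref{eq:poisson}, the Cauchy-Schwarz inequality and \eqref{eq:D2} give
\[
S_jf(x)^2\lesssim\int w_j(x,y)^{-N_0}\,Gf(y)^2\dd y .
\]
By \eqref{eq:D1} and \eqref{eq:G} this is $O(2^{jd}\|f\|_{\ell^\infty L^2}^2)$.

For $p\le1$, the sum in \eqref{eq:poisson} and Minkowski's inequality give
\begin{equation}\label{eq:Sy}
S_jf(x)\le\sum_{y\in\Zn}V_y(x),\qquad V_y(x):=\Big(\sum_{\omega\in A_j}|K_\omega(x,y)|^2|f^\omega(y)|^2\Big)^{1/2}.
\end{equation}
By H\"older's inequality, \eqref{eq:D1} and \eqref{eq:D2},
\[
\|V_y\|_p\le\big\|w_j(\cdot,y)^{-N_0\sigma_p}\big\|_{1/\sigma_p}\,\big\|w_j(\cdot,y)^{N_0\sigma_p}V_y\big\|_2\lesssim2^{jd\sigma_p}\,Gf(y).
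\]
Sum the $p$-th powers over $y$ and use \eqref{eq:G}.

The remaining exponents follow by Riesz-Thorin interpolation for the linear map $f\mapsto(T_{\chi_\omega}f)_{\omega\in A_j}$ from $\ell^pL^2$ to $L^p(\ell^2)$.
\end{proof}

Integer translations preserve the amalgam quasi-norms. Hence, for $a\in S^m_{\rho,\delta}$ and under $\D(d)$, the last two results give
\begin{align}
\|T_jf\|_{\ell^pL^2}&\lesssim2^{j(m+d\sigma_p+n\lambda/2)}\|f\|_{\ell^pL^2},\label{eq:P2}\\
\|T_jf\|_{\ell^pL^\infty}&\lesssim2^{j(m+d\sigma_p+n/2)}\|f\|_{\ell^pL^2},\label{eq:Pinf}\\
\|T_jf\|_{L^2(I)}&\lesssim2^{j(m+d/2)}\|f\|_\infty\qquad\text{if }\ell(I)=2^{-j\delta}.\label{eq:PI}
\end{align}
For Schr\"odinger phases and $p<2$, the dependence on $\lambda$ can be improved.

\begin{Lem}\label{lem:sch}
Let $\varphi$ be a Schr\"odinger phase, $a\in S^m_{\rho,\delta}$, $0<p\le2$ and $t=\max(1,p)$. Then
\[
\|T_jf\|_{\ell^pL^t}\lesssim2^{j(m-\mS(p)-n\sigma_p)}\|f\|_{\ell^pL^2}.
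\]
\end{Lem}

\begin{proof}
Let $p\le1$. By \eqref{eq:K} and the bi-Lipschitz property, $\|K_\omega^{a\Psi_j}(\cdot,y)\|_{\ell^pL^1}\lesssim2^{jm}$. So \eqref{eq:poisson} and H\"older's inequality in $\omega$ give
\[
\|T_jf\|_{\ell^pL^1}^p\lesssim2^{jmp}\sum_{y\in\Zn}\sum_{\omega\in A_j}|f^\omega(y)|^p\lesssim2^{j(m+n\sigma_p)p}\sum_{y\in\Zn}Gf(y)^p .
\]
With \eqref{eq:G}, this is the claim. The case $p=2$ is Lemma \ref{lem:L2}. For $1\le p\le2$ the exponent in the statement is affine in $1/p$, so interpolation completes the proof.
\end{proof}

Our last lemma says that $T_j$ essentially preserves the dyadic frequency scale.

\begin{Lem}\label{lem:far}
Assume $\D(d)$ for some $d$, and let $0<p\le\infty$. There is $j_0$ such that, uniformly for $a$ in bounded subsets of $S^m_{\rho,\delta}$,
\[
\|\psi_{j'}(D)T_jf\|_p\lesssim2^{-N\max(j,j')}\|f\|_{\ell^pL^2}\qquad\text{if }|j-j'|>j_0 .
\]
\end{Lem}

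\begin{proof}
Let $J=\max(j,j')$. We have $\psi_{j'}(D)T_j=T_b$, where
\[
b(x,\xi)=\iint e^{i(x-z)\cdot\eta+i\varphi(z,\xi)-i\varphi(x,\xi)}\,\psi_{j'}(\eta)\,a(z,\xi)\Psi_j(\xi)\ddd\eta\dd z .
\]
By \eqref{eq:adm1}, applying $\partial_\xi^\alpha$ replaces $a\Psi_j$ by a function $a_\alpha(x,z,\xi)$ with $|\partial_z^\beta a_\alpha|\lesssim\jap{x-z}^{|\alpha|}2^{j(m+\delta|\beta|)}$. Integration by parts in $\eta$ replaces $\psi_{j'}$ by $\jap{x-z}^{-2M}(1-\Delta)^M\psi_{j'}$, and we take $2M>|\alpha|+n$.

If $j_0$ is large, \eqref{eq:grad} shows that $|\nabla_z\varphi(z,\xi)-\eta|\gtrsim2^J$ on the support of the integrand. The higher $z$-derivatives of $\varphi$ are $O(2^J)$ there. Each integration by parts in $z$ thus gains a factor $2^{-(1-\delta)J}$. Hence $|\partial_\xi^\alpha b|\lesssim2^{-NJ}$ for all $\alpha$ and $N$. Now use the last estimate of Lemma \ref{lem:dom} and Proposition \ref{prop:S}.
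\end{proof}

\section{Regularity on Besov-Lipschitz and Triebel-Lizorkin spaces}\label{sec:BF}

\begin{Prop}\label{prop:transfer}
Assume $\D(d)$ for some $d$, and let $a\in S^m_{\rho,\delta}$ and $0<p\le\infty$. Suppose that
\begin{equation}\label{eq:hyp}
\|T_jf\|_{\ell^pL^t}\lesssim2^{-jn(1/p-1/u)}\|f\|_{\ell^pL^u},\qquad j\ge0,
\end{equation}
where $t\ge\max(1,p)$ and either $u=p$ or $p<u<\infty$. Then $T_a$ is bounded on every $B^s_{p,q}$. If $u>p$, it also maps $F^s_{p,\infty}$ to $F^s_{p,p}$.
\end{Prop}

\begin{proof}
Put $g_{j',j}=\psi_{j'}(D)T_jf_j$. By \eqref{eq:conv}, \eqref{eq:hyp} and Lemma \ref{lem:jaw},
\begin{equation}\label{eq:near}
\|g_{j',j}\|_p\lesssim2^{-jn(1/p-1/u)}\|f_j\|_{\ell^pL^u}\lesssim\|f_j\|_p .
\end{equation}
We always have $\|f_j\|_{\ell^pL^2}\lesssim2^{jn/p}\|f_j\|_p$, so Lemma \ref{lem:far} gives
\begin{equation}\label{eq:far}
\|g_{j',j}\|_p\lesssim2^{-N\max(j,j')}\|f_j\|_p,\qquad|j-j'|>j_0 .
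\end{equation}
Thus $\|T_jf_j\|_{B^{s-1}_{p,\infty}}\lesssim2^{-j}\|f\|_{B^s_{p,\infty}}$, and the series defining $T_af$ converges.

By \eqref{eq:far} and the $\min(1,p,q)$-triangle inequality, the terms with $|j-j'|>j_0$ contribute $O(\|f\|_{B^s_{p,\infty}})$ to the $B^s_{p,q}$ or $F^s_{p,q}$ quasi-norm of $T_af$, for every $q$. For the other terms, \eqref{eq:near} gives the Besov-Lipschitz estimate. If $u>p$, the first inequality in \eqref{eq:near} and Lemma \ref{lem:jaw}, applied to $2^{js}f_j$, give
\[
\sum_{|j-j'|\le j_0}\big(2^{j's}\|g_{j',j}\|_p\big)^p\lesssim\|f\|_{F^s_{p,\infty}}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Here $m=m(p,d)$.

\medskip\noindent\textbf{Step 1 -- The range $p\le2$.}
Estimate \eqref{eq:P2} is \eqref{eq:hyp} with $t=u=2$. This proves $i)$ and $ii)$.

\medskip\noindent\textbf{Step 2 -- Besov-Lipschitz spaces for $p>2$.}
Put $\gamma=n(1-\lambda)>0$. Estimates \eqref{eq:P2} and \eqref{eq:Pinf} give
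\begin{equation}\label{eq:two}
\|T_jf\|_{\ell^pL^t}\lesssim2^{j\gamma(1/p-1/t)}\|f\|_p,\qquad t=2,\infty .
\end{equation}
By H\"older's inequality,
\[
\|T_jf\|_p\le\|T_jf\|_{\ell^pL^2}^{2/p}\|T_jf\|_{\ell^pL^\infty}^{1-2/p}\lesssim\|f\|_p .
\]
So \eqref{eq:hyp} holds with $t=u=p$, which proves $i)$.

\medskip\noindent\textbf{Step 3 -- Triebel-Lizorkin spaces for $2<p<\infty$.}
We may assume $q\le1$. By the proof of Proposition \ref{prop:transfer}, it is enough to treat $v_j=2^{js}g_{j+l,j}$ for each fixed $|l|\le j_0$. Let
\[
c_{j,\nu}=\max_{t=2,\infty}2^{-j\gamma(1/p-1/t)}\|v_j\|_{L^t(Q_\nu)} .
\]
By \eqref{eq:conv} and \eqref{eq:two}, $\sum_\nu c_{j,\nu}^p\lesssim(2^{js}\|f_j\|_p)^p$. Applying Lemma \ref{lem:sum} on each $Q_\nu$, we get
\[
\Big\|\Big(\sum_j|v_j|^q\Big)^{1/q}\Big\|_p^p\lesssim\sum_{j,\nu}c_{j,\nu}^p\lesssim\|f\|_{F^s_{p,p}}^p .
\]

\medskip\noindent\textbf{Step 4 -- The case $p=\infty$.}
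Keep $q$ and $v_j$ as in Step 3, and let $\|f\|_{B^s_{\infty,\infty}}=1$. By \eqref{eq:PI} and Minkowski's inequality, $\|v_j\|_{L^2(I)}\lesssim2^{-jn/2}$ for all cubes $I$ of side $2^{-j\delta}$. A cube $P$ is covered by $O(1+(2^{j\delta}\ell(P))^n)$ such cubes. Hence
\[
\frac1{|P|}\int_P|v_j|^q\le\Big(\frac1{|P|}\int_P|v_j|^2\Big)^{q/2}\lesssim(2^j\ell(P))^{-nq/2}+2^{-jn(1-\delta)q/2}.
\]
The sum over $j$ with $2^j\ell(P)\ge1$ is bounded, which completes $iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sch}, part $a)$]
For $p\ge2$ we have $\mS(p)=m(p,n)$, and Proposition \ref{prop:rank} and Theorem \ref{th:main} apply. For $p<2$, Lemma \ref{lem:sch} gives \eqref{eq:hyp} with $u=2$.
\end{proof}

\section{The weak-type estimate}\label{sec:weak}

We use a variant of J.~Bourgain's summation argument \cite{Bo}, in which the threshold depends on the unit cube.

\begin{proof}[Proof of Theorem \ref{th:weak} for $d>0$]
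By density we may assume $\widehat f\in C_c^\infty$, so that only finitely many $f_j$ are non-zero. Let $v_\nu=\int\jap{y-\nu}^{-n-1}|f(y)|\dd y$. Then $\sum_\nu v_\nu\lesssim\|f\|_1$, and Minkowski's inequality gives $\|f_j\|_{L^2(Q_\nu)}\lesssim2^{jn/2}v_\nu$.

Given $t>0$, write $f_j=g_j+h_j$, where $g_j$ is the restriction of $f_j$ to the cubes $Q_\nu$ with $2^{jd}\le v_\nu/t$. Recall that $m+n\lambda/2=-(n+d)/2$. By \eqref{eq:P2} with $p=1/2$,
\[
\Big\|\sum_jT_jg_j\Big\|_{1/2}^{1/2}\lesssim\sum_\nu\ \sum_{j:\,2^{jd}\le v_\nu/t}(2^{jd}v_\nu)^{1/2}\lesssim t^{-1/2}\|f\|_1 .
\]
By Theorem \ref{th:main} with $p=q=2$, the operator $T_a$ maps $H^{-(n+d)/2}$ to $L^2$. Since $\sum_jT_jh_j=T_a\sum_j\Psi_j(D)h_j$, it follows that
\[
\Big\|\sum_jT_jh_j\Big\|_2^2\lesssim\sum_j2^{-j(n+d)}\|h_j\|_2^2\lesssim\sum_\nu\ \sum_{j:\,2^{jd}>v_\nu/t}2^{-jd}v_\nu^2\lesssim t\|f\|_1 .
\]
Both geometric sums use $d>0$. Chebyshev's inequality, applied to each part, gives $|\{|T_af|>2t\}|\lesssim t^{-1}\|f\|_1$.
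\end{proof}

\section{Necessary and sufficient conditions}\label{sec:iff}

All our necessary conditions come from the following testing lemma.

\begin{Lem}\label{lem:test}
Assume $\D(d)$ for some $d$, and let $X$ be one of the spaces $B^s_{p,q}$ or $F^s_{p,q}$. Suppose that $T_a$ is bounded on $X$ for every $a\in S^m_{\rho,\delta}$. Then $\|T_af\|_p\lesssim\|f\|_p$, uniformly in $j$, in $a$ from a bounded subset of $S^m_{\rho,\delta}$, and in $f\in\mathscr S$ with spectrum in $\{\jap\xi\sim2^j\}$.
\end{Lem}

\begin{proof}
For $M=1,2,\dots$, consider the set of amplitudes such that $\|T_af\|_{B^s_{p,\infty}}\le M\|f\|_X$ for all $f\in\mathscr S$. These sets are closed by Fatou's lemma, and they cover the Fr\'echet space $S^m_{\rho,\delta}$. By Baire's theorem and linearity in $a$, one of them is a neighbourhood of $0$. So, for $a$ and $f$ as in the statement,
\[
\|T_af\|_{B^s_{p,\infty}}\lesssim\|f\|_X\lesssim2^{js}\|f\|_p .
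\]
This controls $\|\psi_{j'}(D)T_af\|_p$ for $|j'-j|\le C$. The other terms are summed using \eqref{eq:far}, which did not depend on \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
\textbf{Step 1 -- Sufficiency.}
Let $p\le1$. By \eqref{eq:Sy}, $S_jf(x)\le\sum_{y\in\Zn}W_j(x,y)\sup_\omega|f^\omega(y)|$. With \eqref{eq:G} this gives
\[
\|S_jf\|_p\lesssim\sup_y\|W_j(\cdot,y)\|_p\,\|f\|_{\ell^pL^1}.
\]
By Lemma \ref{lem:dom}, condition \eqref{eq:crit1} then implies \eqref{eq:hyp} with $t=2$ and $u=1$. Proposition \ref{prop:transfer} gives the required bounds.

Let $p=\infty$. Fix $x$, and let $g$ be the image of $f$ under the Fourier multiplier $a(x,\cdot)\Psi_j$. Multiplication by a function with bounded derivatives preserves the Sobolev space $H^{-n}$. Hence our multiplier has norm $O(2^{jm})$ on $L^2(\jap{y-\nu}^{-2n}\dd y)$, uniformly in $\nu$, and $\|g\|_{\ell^\infty L^2}\lesssim2^{jm}\|f\|_\infty$. By \eqref{eq:poisson}, \eqref{eq:G} and \eqref{eq:crit2},
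\[
|T_jf(x)|=\Big|\sum_{\omega\in A_j}T_{\chi_\omega}g(x)\Big|\le\int W_j(x,y)\,Gg(y)\dd y\lesssim\|f\|_\infty .
\]
This is \eqref{eq:hyp} with $t=u=\infty$.

\medskip\noindent\textbf{Step 2 -- Necessity.}
The amplitudes $a=2^{jm}\sum_{\omega\in A_j}\eps_\omega\chi_\omega$, with $j\ge0$ and $\eps_\omega=\pm1$, form a bounded subset of $S^m_{0,0}$. Choose $C$ so that $\Theta_j=\sum_{|j'-j|\le C}\psi_{j'}$ equals $1$ on their supports.

If $\widehat f=e^{-iy\cdot\xi}\Theta_j$, then $\|f\|_p\lesssim2^{j(n-n/p)}$ and $T_af=2^{jm}\sum_\omega\eps_\omega K_\omega(\cdot,y)$. Apply Lemma \ref{lem:test} and average the $p$-th powers over the signs. Khintchine's inequality gives \eqref{eq:crit1}. This argument is valid for every $0<p<\infty$.

For $p=\infty$, apply Lemma \ref{lem:test} to $\Theta_j(D)f$ with $f\in\mathscr S$ arbitrary. We get $2^{jm}\int|\sum_\omega\eps_\omega K_\omega(x,y)|\dd y\lesssim1$ for all $x$. Averaging over the signs gives \eqref{eq:crit2}.

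\medskip\noindent\textbf{Step 3 -- Schr\"odinger phases.}
It suffices to show that
\begin{equation}\label{eq:WN}
W_j(x,y)\lesssim\sum_{l\in\Zn}\frac{\mathcal N_j(x,y+l)^{1/2}}{\jap l^{N}},\qquad
\mathcal N_j(x,y)^{1/2}\lesssim\sum_{l\in\Zn,\,|l|\le C}W_j(x,y+l).
\end{equation}
The first estimate follows from \eqref{eq:K}. For the second, Parseval's identity gives $\sum_l|K_\omega(x,y+l)|^2=(2\pi)^{-n}\|\chi\|_2^2$. If $\nabla_\xi\varphi(x,\omega)\in y+Q_0$ and $C$ is large, then by \eqref{eq:K} the terms with $|l|\le C$ carry at least half of this sum. Now sum over these $\omega$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

\begin{Prop}
Let $\varphi=x\cdot\xi+\phi(\xi)$, and suppose that $T_a$ is bounded on a fixed space $B^s_{p,q}$ or $F^s_{p,q}$ for every $a\in S^m_{\rho,\delta}$.
\begin{enumerate}
\item[$i)$] If $\phi=-|\xi|^2/2$, then $m\le\mS(p)$.
\item[$ii)$] If $\phi=\jap\xi^k$, $k>1$ and $p\ge2$, then $m\le-kn\sigma_p-n\lambda/p$.
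\item[$iii)$] If $\phi=-(\xi_1^2+\dots+\xi_r^2)/2$, $\rho=0$, and either $\delta=0$ or $p\ge2$, then $m\le m(p,r)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $R=2^j$ be large. Fix $0\le\Theta\in C_c^\infty(\{1/2<|\xi|<2\})$ equal to $1$ for $3/4\le|\xi|\le3/2$, and define $h$ by $\widehat h=\Theta(\cdot/R)$.

\medskip\noindent\textbf{Step 1 -- An amplitude that makes copies.}
Let $E=2\pi R^{-\rho}\Zn+B(0,R^{-\delta}/4)$. If $\lambda=0$, put $c(x,\xi)=1$. If $\lambda>0$, let $\pi_\nu$ be a point of $2\pi R^{-\rho}\Zn$ nearest to $R^{-\delta}\nu$, and put
\[
c(x,\xi)=\sum_{\nu\in\Zn}\psi_0\big(4(R^\delta x-\nu)\big)\,e^{i(\pi_\nu-R^{-\delta}\nu)\cdot\xi}.
\]
Then $|\partial_\xi^\alpha\partial_x^\beta c|\lesssim R^{\delta|\beta|-\rho|\alpha|}$. On $B(R^{-\delta}\nu,R^{-\delta}/4)$, the function $c(x,D)g$ is a translate of the restriction of $g$ to $B(\pi_\nu,R^{-\delta}/4)$. Each ball of $E$ is copied $\gtrsim R^{n\lambda}$ times. In both cases, therefore, $\|c(x,D)g\|_p\gtrsim R^{n\lambda/p}\|g\|_{L^p(E)}$.

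Let $\vartheta=1$, or, if $\rho=0$, let $\vartheta(\xi)$ be bounded with all its derivatives, uniformly in $R$. Lemma \ref{lem:test}, applied to $a=R^mc\,\vartheta\,\Psi_j$, gives
\begin{equation}\label{eq:test}
R^{m+n\lambda/p}\|g\|_{L^p(E)}\lesssim\|f\|_p,\qquad g=\vartheta(D)e^{i\phi(D)}f,
\end{equation}
for $f\in\mathscr S$ with spectrum in $\{R/2\le|\xi|\le2R\}$.

\medskip\noindent\textbf{Step 2 -- Parts $i)$ and $ii)$ for $p\ge2$.}
Put $k=2$ in case $i)$. Take $\vartheta=1$ and $f=e^{-i\phi(D)}h$, so that $g=h$. Then $|g|\gtrsim R^n$ on $B(0,1/(4R))\subset E$. We have $\|f\|_2\sim R^{n/2}$, and $\|f\|_\infty\lesssim R^{n-kn/2}$ by stationary phase. Hence $\|f\|_p\lesssim R^{n-n/p-kn\sigma_p}$, and \eqref{eq:test} forces $m\le-kn\sigma_p-n\lambda/p$.

\medskip\noindent\textbf{Step 3 -- Part $i)$ for $p<2$.}
Since $\int|v|^2|h(v)|\dd v\lesssim R^{-2}$, we have, uniformly in $x$,
\[
e^{i\phi(D)}h(x)=c_n\int e^{i|x-v|^2/2}h(v)\dd v=c_ne^{i|x|^2/2}\big(\Theta(x/R)+O(R^{-2})\big).
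\]
Lemma \ref{lem:test} with $a=R^m\Psi_j$ and $f=h$ gives $R^{m+n/p}\lesssim R^{n-n/p}$. This is the claim if $p\le1$ or $\lambda=0$.

Otherwise, let $Y=\{y\in R^\rho\Zn:|y|\le R^\delta\}$, which is a $1$-separated set of about $R^{n\lambda}$ points. Take $\vartheta=1$ and $f=\sum_{y\in Y}e^{-i|y|^2/2}h(\cdot-y)$. Then $\|f\|_p\lesssim R^{n\lambda/p+n-n/p}$. For $R\le|x|\le5R/4$,
\[
g(x)=c_ne^{i|x|^2/2}\sum_{y\in Y}e^{-ix\cdot y}\big(1+O(R^{-2})\big).
\]
If also $x\in E$, then each $x\cdot y$ is within $1/4$ of $2\pi\mathbb Z$. So $|g|\gtrsim R^{n\lambda}$ on a subset of $E$ of measure about $R^{n-n\lambda}$. Now \eqref{eq:test} gives $m\le-2n\sigma_p-n\lambda(1-1/p)=\mS(p)$.

\medskip\noindent\textbf{Step 4 -- Part $iii)$.}
Here $\mathcal N_j$ is a function of $x-y$. It is $O(R^{n-r})$, it is supported in a set of measure $O(R^r)$, and it is comparable to $R^{n-r}$ on a set of measure comparable to $R^r$. By \eqref{eq:WN},
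\[
\|W_j(\cdot,0)\|_t=\|W_j(0,\cdot)\|_t\sim R^{(n-r)/2+r/t},\qquad0<t<\infty .
\]
Since $S^m_{0,0}\subset S^m_{0,\delta}$, Step 2 of the proof of Theorem \ref{th:iff} shows that $m\le-(n+r)\sigma_p$ for every $p$. This settles the cases $\delta=0$ and $p=\infty$.

For $2\le p<\infty$, let $\Lambda=\{\omega\in4\Zn:R\le|\omega|\le3R/2\}\subset A_j$, and take
\[
\widehat f=e^{-i\phi}\sum_{\omega\in\Lambda}\eps_\omega\chi_\omega,\qquad\vartheta=\sum_{\omega\in\Lambda}\eps_\omega\tilde\chi_\omega .
\]
Then $f=\sum_\omega\eps_\omega\overline{K_\omega(0,\cdot)}$. By Khintchine's inequality there are signs for which $\|f\|_p\lesssim R^{(n-r)/2+r/p}$. Since $\widehat g=\sum_{\omega\in\Lambda}\chi_\omega\ge0$, we have $|g|\gtrsim R^n$ on $B(0,1/(4R))$. Thus \eqref{eq:test} gives $m\le-(n+r)\sigma_p-n\lambda/p$.
\end{proof}

It remains to show that Theorem \ref{th:weak} fails for $d=0$. Take $\varphi=x\cdot\xi$, which satisfies $\D(0)$. Suppose that every amplitude in $S^{-n/2}_{0,0}$ gave an operator of weak type $(1,1)$. Baire's theorem, used as in Lemma \ref{lem:test}, would then give $\|T_af\|_{L^{1/2}(Q_0)}\lesssim\|f\|_1$ uniformly on bounded sets of amplitudes. Choose
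\[
a=\sum_{|\omega|\le R}\eps_\omega\jap\omega^{-n/2}\chi_\omega,\qquad\widehat f=\psi_0(\cdot/(2R)).
\]
For large $R$ we have $\|f\|_1\sim1$ and $T_af(x)=\check\chi(x)\sum_{|\omega|\le R}\eps_\omega\jap\omega^{-n/2}e^{i\omega\cdot x}$. By Khintchine's inequality, $\|T_af\|_{L^{1/2}(Q_0)}\gtrsim(\log R)^{1/2}$ for some choice of signs. Letting $R\to\infty$ gives a contradiction.

\end{document}
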